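\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rl}{\mathbf{rl}}
\DeclareMathOperator{\srl}{\mathbf{srl}}
\DeclareMathOperator{\scl}{\mathbf{scl}}
\DeclareMathOperator{\Pc}{Pc}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Reflection length of powers via trees}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fournier-Facio, Lotz and Marquis determined the elements of a Coxeter group whose powers have unbounded reflection length. We give a short and elementary proof of their theorem, by counting segments in finitely many trees. The same argument shows that stable reflection length has a spectral gap in every Coxeter group, which answers one of their questions.
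\end{abstract}

\maketitle

\section*{Introduction}

Every element of a Coxeter group $W$ is a product of reflections, and the least number of factors needed is its \emph{reflection length} $\rl$. This function is bounded if $W$ is finite or affine \cite{MP}, while Duszenko showed that it is unbounded if $W$ is of indefinite type \cite{Duszenko}. One may then ask how it behaves along the powers of a single element. Coxeter elements in certain families of groups were treated by Drake and Peters \cite{DP} and by Lotz \cite{Lotz}. Brandenbursky, Gal, K\k{e}dra and Marcinkowski showed that the growth is always either bounded or linear \cite{BGKM}.

Fournier-Facio, Lotz and Marquis found the exact criterion, and our purpose is to prove it by elementary means. It is phrased in terms of the parabolic closure $\Pc(w)$ and of Marquis's \emph{straight part}, both recalled in Section~\ref{sec prelim}.

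\begin{thmA}[{\cite{FLM}}]
\label{thm main}
Let $w$ be an element of a Coxeter group $W$, let $P_1, \ldots, P_k$ be the irreducible components of $\Pc(w)$, and let $w_i$ be the component of $w$ in $P_i$. Then one and only one of the following is true.
\begin{enumerate}
    \item Whenever $P_i$ is of indefinite type, $w_i$ has a straight part that is a product of two involutions.
    \item The sequence $\rl(w^n)$ grows linearly in $n$.
\end{enumerate}
\end{thmA}

Our proof also bounds the growth rate from below, independently of $w$. This rate is the \emph{stable reflection length} $\srl(w) = \lim_n \rl(w^n)/n$. Whether it has a spectral gap was asked in \cite[Subsection~1.5]{FLM}, where the right angled case is settled.

\begin{thmA}
\label{thm gap}
Let $W$ be a Coxeter group of rank $d$ with a torsion-free normal subgroup of finite index $N$. For every $w \in W$, either $\{\rl(w^n)\}_{n \geq 1}$ is bounded, or
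\[ \srl(w) \geq \frac{1}{3(d+2)N^2}. \]
\end{thmA}

The proof of Theorem~\ref{thm main} in \cite{FLM} has two halves. The lower bound on $\rl$ is obtained through stable commutator length. Following \cite{BF, CF}, it combines the classification of rank one isometries of the Davis complex, acylindrical hyperbolicity, quasimorphisms from WPD actions, and Bavard duality. The two involutions are then produced using the theory of cores and centralisers developed in \cite{Marquis}.

Here both halves are deduced from one observation, Proposition~\ref{prop rigid}. A torsion-free normal subgroup $W_0$ of finite index acts on finitely many trees, whose oriented edges are the roots of $W$. Suppose that $W$ is of irreducible indefinite type and that $u \in W_0$ has parabolic closure $W$. Then no non-trivial element of $W_0$ fixes $d$ consecutive periods of an axis of $u$. The reason is linear algebra: the roots on those periods span a $u$-invariant subspace. Granted this, a signed count of segments bounds $\rl(u^n)$ from below unless $u$ is conjugate to $u^{-1}$, and in that case the involutions are found in a few lines. For the irreducible indefinite case we only need textbook material, and from \cite{Marquis} we only take the definition of the straight part. The reduction to this case is the same as in \cite{FLM}.

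\medskip

Most of the individual tools are known. The trees are those of Dranishnikov and Januszkiewicz \cite{DJ}. Counting segments goes back to Brooks \cite{Brooks}; it was used to obtain spectral gaps from acylindrical actions on trees by Clay, Forester and Louwsma \cite{CFL}, and the overlap argument of Lemma~\ref{lem overlap} is standard in that setting. A similar strategy, with a finite index subgroup acting on several hyperbolic spaces, appears in \cite{BBF} for mapping class groups. Lemma~\ref{lem normaliser} can be deduced from work of Deodhar \cite{Deodhar} (see also \cite{Paris}), and the idea of Lemma~\ref{lem two roots} comes from the theory of the imaginary cone \cite{DyerCone, Fu}; we prove both directly. Along the way we recover Krammer's theorem that the relevant centralisers are virtually cyclic \cite[Corollary~6.3.10]{Krammer}. Finally, the choice of a reduced conjugating element in Theorem~\ref{thm involutions} is taken from \cite{FLM}, where it is used to sharpen \cite[Lemma~4.8]{CF}.

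\medskip

\paragraph{\bf Outline.} Section~\ref{sec prelim} fixes notation and constructs the trees. Section~\ref{sec positivity} establishes the rigidity of axes and the lower bound on $\srl$. Section~\ref{sec involutions} produces the involutions and completes the proofs of Theorems~\ref{thm main} and~\ref{thm gap}.

\section{Preliminaries}
\label{sec prelim}

\subsection{Coxeter groups}

Throughout, $(W,S)$ is a Coxeter system of finite rank $d = |S|$, with word length $\ell_S$ and set of reflections $R$. An irreducible system is of \emph{indefinite type} if it is neither finite nor affine. The \emph{parabolic} subgroups are the conjugates of the subgroups $W_J = \langle J \rangle$, for $J \subseteq S$. Every subset $X \subseteq W$ lies in a smallest parabolic subgroup $\Pc(X)$ \cite[Lemma~5.3.6]{Davis}, which is finite if $X$ generates a finite group \cite[Proposition~2.87]{AB}. Note that an element that normalises $X$ also normalises $\Pc(X)$.

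Let $V$ be the geometric representation, with basis $\{\alpha_s\}_{s \in S}$ and invariant form $B(\alpha_s, \alpha_t) = -\cos(\pi/m_{st})$. Let $\Phi = \Phi^+ \sqcup -\Phi^+$ be the set of roots, and let $s_\alpha \in R$ be the reflection $v \mapsto v - 2B(v,\alpha)\alpha$ associated with $\alpha \in \Phi$. The \emph{height} $\hgt(v)$ of a vector is the sum of its coordinates. We use the following facts from \cite[Sections~5.6, 5.13 and 6.2--6.5]{Humphreys}.

\begin{enumerate}
    \item[(F1)] Each $s \in S$ permutes $\Phi^+ \setminus \{\alpha_s\}$.
    \item[(F2)] If $v \in V$ satisfies $B(v, \alpha_s) \leq 0$ for all $s \in S$, then the stabiliser of $v$ is generated by those $s \in S$ with $B(v, \alpha_s) = 0$. (This is the description of stabilisers in the closed fundamental chamber, applied to $-B(v, \cdot)$.)
    \item[(F3)] $W_J$ is finite if and only if $B$ is positive definite on the span of $\{\alpha_s\}_{s \in J}$. If $W$ is of irreducible indefinite type, then $B$ is not positive semidefinite.
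    \item[(F4)] $W$ embeds as a discrete subgroup of $\GL(V)$. Consequently, only finitely many positive roots have height below a given bound. Moreover, if $|B(\alpha, \beta)| < 1$, then $s_\alpha s_\beta$ has finite order, being a rotation.
\end{enumerate}

By Selberg's lemma, $W$ has a torsion-free normal subgroup $W_0$ of finite index. We fix one, and set $N = [W : W_0]$.

\subsection{Straight parts}
\label{ss straight}

Let $P$ be a parabolic subgroup, and set $\Phi_P^+ = \{\alpha \in \Phi^+ \mid s_\alpha \in P\}$. An element of the normaliser of $P$ is \emph{$P$-reduced} if it preserves $\Phi_P^+$, that is, if it does not move the fundamental chamber across any wall of $P$. The $P$-reduced elements form a group, and every coset of $P$ in its normaliser contains exactly one of them. Indeed, for $P = W_J$ this is the shortest element of the coset, and it permutes $\{\alpha_s\}_{s \in J}$. The general case follows by writing $P = xW_Jx^{-1}$ with $x$ shortest in $xW_J$, so that $\Phi_P^+ = x\Phi_{W_J}^+$.

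Suppose that $W$ is of irreducible indefinite type and that $\Pc(w) = W$. Among the finite parabolic subgroups normalised by $w$ there is a largest one, $P_w^{\max}$ (Lemma~\ref{lem torsion} will reprove this). The \emph{straight part} $w_\infty$ is defined in \cite{FLM} as the factor $w_c^n$ in the core splitting $w = a w_c^n$ of \cite[Definition~9.21]{Marquis}, in which $a \in P_w^{\max}$ and $w_c$ is $P_w^{\max}$-reduced. In other words:
\begin{center}
    \emph{$w_\infty$ is the unique $P_w^{\max}$-reduced element of the coset $P_w^{\max} w$.}
\end{center}

\subsection{Reflection length}

The function $\rl$ is subadditive and invariant under conjugation. By Fekete's lemma the limit defining $\srl$ exists and equals $\inf_n \rl(w^n)/n$. Also $\srl(w^m) = m \srl(w)$ for $m \geq 1$. The next two facts are only used in the final reduction.

\begin{enumerate}
    \item[(R1)] The reflection length of $W$ restricts on a parabolic subgroup $P$ to the reflection length of $P$ \cite[Corollary~1.4]{Dyer}. It is additive over the irreducible components of $P$, since each reflection of $P$ lies in one of them.
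    \item[(R2)] Reflection length is bounded on finite and on affine Coxeter groups \cite{MP}.
\end{enumerate}

\subsection{Trees}
\label{ss trees}

We recall the construction of \cite{DJ}. A root $\alpha$ determines the \emph{half-space} $H_\alpha = \{x \in W \mid x^{-1}\alpha \in \Phi^+\}$, and the partition $W = H_\alpha \sqcup H_{-\alpha}$ is the \emph{wall} of $s_\alpha$. Two elements $x, y$ are separated by exactly $\ell_S(x^{-1}y)$ walls.

Let $C$ be a coset of $W_0$ that meets $R$, and call the walls of the reflections in $C$ the \emph{$C$-walls}. If $s_\alpha \neq s_\beta$ both lie in $C$, then $s_\alpha s_\beta \in W_0$ has infinite order. By (F4) we may choose signs so that $B(\alpha, \beta) \leq -1$. The roots $(s_\alpha s_\beta)^n \alpha$, $n \geq 0$, are then distinct non-negative combinations of $\alpha$ and $\beta$, so each of their walls separates $H_\alpha \cap H_\beta$ from $H_{-\alpha} \cap H_{-\beta}$. Hence one of these two sets is empty: distinct $C$-walls do not cross.

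Let $T_C$ be the simple graph obtained from the Cayley graph of $(W,S)$ by identifying vertices that are not separated by any $C$-wall, and write $x_C$ for the image of $x \in W$. Since $C$-walls do not cross, all edges of the Cayley graph that traverse a given $C$-wall have the same image. So each $C$-wall gives exactly one edge of the connected graph $T_C$, and removing this edge disconnects it. Therefore $T_C$ is a tree, and
\begin{equation}
\label{eq length}
    \ell_S(x^{-1}y) = \sum_C \operatorname{dist}(x_C, y_C).
\end{equation}
There are at most $N$ trees. The group $W$ acts on their disjoint union by $g \cdot x_C = (gx)_{gCg^{-1}}$, and $W_0$ preserves each of them. Associating with $\alpha$ the edge of its wall, oriented towards $H_\alpha$, we \emph{identify the oriented edges of the trees with the roots}, $W$-equivariantly.

An automorphism of a tree either has bounded orbits, or is \emph{hyperbolic}. In the second case it translates a unique line, its \emph{axis}, by a positive integer, its \emph{translation length}. We orient the axis in the direction of translation. For $h \in W_0$, let $\|h\|$ be the largest translation length of $h$ on the trees $T_C$, counting $0$ for bounded orbits. This number is invariant under conjugation in $W$, it satisfies $\|h^p\| = |p| \, \|h\|$, and by \eqref{eq length} it is positive if $h \neq 1$.

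\section{Positivity of stable reflection length}
\label{sec positivity}

In this section $W$ is of irreducible indefinite type, and $w \in W$ satisfies $\Pc(w) = W$. In particular $w$ has infinite order. We set $u = w^N \in W_0$.

\subsection{Proper parabolic subgroups}

Both lemmas below are proved by finding a vector to which (F2) applies.

\begin{Lem}
\label{lem normaliser}
For $m \geq 1$, every proper parabolic subgroup normalised by $w^m$ is finite.
\end{Lem}

\begin{proof}
First let $m = 1$. Suppose that $w$ normalises an infinite proper parabolic subgroup, which after conjugation is some $W_J$. Write $w = qw'$, where $q \in W_J$ and $w'$ permutes $\{\alpha_s\}_{s \in J}$. By (F3), the least eigenvalue $\lambda$ of the matrix $(B(\alpha_s, \alpha_t))_{s,t \in J}$ is at most $0$. The off-diagonal entries are non-positive, so by the Perron--Frobenius theorem $\lambda$ has an eigenvector $v = \sum_{s \in J} v_s \alpha_s$ with all $v_s \geq 0$. Summing over its finite $\langle w' \rangle$-orbit, we may assume that $w'v = v$.

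We have $B(v, \alpha_s) = \lambda v_s \leq 0$ for $s \in J$, and clearly $B(v, \alpha_s) \leq 0$ for $s \notin J$. As the Coxeter graph is connected, some $t \in S$ lies outside the support of $v$ and is adjacent to it. Then $B(v, \alpha_t) < 0$. This forces $t \notin J$, since otherwise $B(v, \alpha_t) = \lambda v_t = 0$. So $q \in W_{S \setminus \{t\}}$, and also $w' \in W_{S \setminus \{t\}}$ by (F2). This contradicts $\Pc(w) = W$.

For general $m$, the subgroup $\Pc(w^m)$ is infinite and normalised by $w$, so it equals $W$. Thus the first case applies to $w^m$.
\end{proof}

\begin{Lem}
\label{lem two roots}
Let $\alpha, \beta$ be roots such that $s_\alpha s_\beta$ has infinite order. Then the subgroup of $W$ fixing both $\alpha$ and $\beta$ lies in a proper parabolic subgroup.
\end{Lem}

\begin{proof}
By (F4) we may assume that $B(\alpha, \beta) \leq -1$, after changing the sign of $\beta$ if necessary. Consider the pairs $(a,b) = \pm(g\alpha, g\beta)$, for $g \in W$. One of them has the form $(\alpha_s, b)$ with $s \in S$ and $b \neq \pm \alpha_s$. By (F1), either this pair or $(\alpha_s, -sb)$ consists of two positive roots. By (F4) we can therefore choose, among our pairs, a pair $(a,b)$ of positive roots such that $v = a + b$ has minimal height.

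We claim that $B(v, \alpha_s) \leq 0$ for all $s \in S$. If $\alpha_s \in \{a, b\}$, then $B(v, \alpha_s) = 1 + B(a,b) \leq 0$. Otherwise $sa$ and $sb$ are positive, and minimality gives $\hgt(v) \leq \hgt(sv) = \hgt(v) - 2B(v, \alpha_s)$.

If equality held for every $s$, then $v$ would be a non-zero, non-negative vector in the kernel of $(B(\alpha_s, \alpha_t))_{s,t \in S}$. As the Coxeter graph is connected, Perron--Frobenius would make $0$ the least eigenvalue of this matrix, contrary to (F3). So by (F2) the stabiliser of $v$ is a proper parabolic subgroup. It is conjugate to the stabiliser of $\alpha + \beta$, and the lemma follows.
\end{proof}

\subsection{Rigidity of axes}

Let $\tau = \|u\| > 0$. Fix a tree $T = T_C$ on which $u$ has translation length $\tau$, and let $A \subseteq T$ be the axis of $u$. All segments are oriented and have vertices as endpoints. A segment of an axis is \emph{forward} if the orientations agree, and \emph{backward} otherwise.

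\begin{Prop}
\label{prop rigid}
If $h \in W_0$ fixes pointwise a segment of $A$ of length $d\tau$, then $h = 1$. In particular, the centraliser of $u$ in $W_0$ is infinite cyclic.
\end{Prop}

\begin{proof}
The segment contains edges $\alpha, u\alpha, \ldots, u^{d-1}\alpha$ for some root $\alpha$. Let $U \subseteq V$ be the span of these roots, and let $F \leq W$ be the pointwise stabiliser of $U$, so that $h \in F$. Since $\dim V = d$, the Cayley--Hamilton theorem gives $uU = U$. Hence $u$ normalises $F$, and so also $\Pc(F)$.

The group $F$ fixes $\alpha$ and $u\alpha$. These lie on distinct edges of $T$, so $s_\alpha s_{u\alpha}$ is a non-trivial element of $W_0$, and has infinite order. Thus $\Pc(F)$ is proper by Lemma~\ref{lem two roots}, and finite by Lemma~\ref{lem normaliser}. As $W_0$ is torsion-free, $h = 1$.

The centraliser of $u$ in $W_0$ preserves the oriented line $A$, so it acts on $A$ by translations. We have just seen that this action is faithful.
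\end{proof}

Set $L = (d+2)\tau$. Call a segment \emph{marked} if it has the form $g\sigma$, where $g \in W$ and $\sigma$ is a forward segment of $A$ of length $L$.

\begin{Lem}
\label{lem overlap}
If a marked segment is a backward segment of the axis of $u$ in one of the trees, then $u$ is conjugate to $u^{-1}$ in $W$.
\end{Lem}

\begin{proof}
Let $g\sigma$ be this segment, and set $u' = g^{-1}ug \in W_0$. Identify $\sigma$ with $[0, L]$. It lies on the axes of both $u$ and $u'$ in $T$. The element $u$ translates it by $\tau$, and $u'$ translates it by $-\tau'$, where $0 < \tau' \leq \|u'\| = \tau$. So $uu'$ and $u'u$ both send each $p \in [\tau, L - \tau]$ to $p + \tau - \tau'$. This interval has length $d\tau$, hence $uu' = u'u$ by Proposition~\ref{prop rigid}.

By the same proposition, $u$ and $u'$ are powers of a common element of $W_0$. Since $\|u'\| = \|u\| > 0$, we get $u' = u^{\pm 1}$. The directions of translation are opposite, so $u' = u^{-1}$.
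\end{proof}

\subsection{Counting segments}

\begin{Thm}
\label{thm positivity}
If $u$ is not conjugate to $u^{-1}$ in $W$, then $\srl(u) \geq \frac{1}{3(d+2)N}$.
\end{Thm}

\begin{proof}
For a segment $\sigma$ of length $L$ with reverse $\bar\sigma$, let $\eps(\sigma)$ be $1$ if $\sigma$ is marked and $\bar\sigma$ is not, $-1$ if $\bar\sigma$ is marked and $\sigma$ is not, and $0$ otherwise. For $x, y \in W$ define
\[ \varphi(x,y) = \sum_C \ \sum_{\sigma \subseteq [x_C, y_C]} \eps(\sigma), \]
where $\sigma$ runs over the subsegments of length $L$, oriented from $x_C$ to $y_C$. Then $\varphi(gx, gy) = \varphi(x,y) = -\varphi(y,x)$ for all $g \in W$. Moreover, for all $x, y, z \in W$,
\begin{equation}
\label{eq defect}
    |\varphi(x,y) + \varphi(y,z) + \varphi(z,x)| \leq 3NL.
\end{equation}
Indeed, $x_C, y_C, z_C$ span a tripod in $T_C$. A segment contained in one leg is counted once in each direction, and these terms cancel. The remaining segments contain the centre in their interior, and each of the three sides has fewer than $L$ of them.

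If $t$ is a reflection, then $\varphi(1,t) = \varphi(t, t^2) = -\varphi(1,t)$, so $\varphi(g, gt) = \varphi(1,t) = 0$ for all $g \in W$. By \eqref{eq defect} this gives $|\varphi(1,gt) - \varphi(1,g)| \leq 3NL$, and by induction
\begin{equation}
\label{eq upper}
    |\varphi(1,g)| \leq 3NL \cdot \rl(g).
\end{equation}

We now estimate $\varphi(1, u^n)$. The trees on which $u$ has bounded orbits contribute an amount bounded independently of $n$. In any other tree, $[1_C, u^n \cdot 1_C]$ consists of a forward segment of the axis of $u$, together with two end pieces whose lengths do not depend on $n$. By Lemma~\ref{lem overlap}, we have $\eps \geq 0$ on the forward segments of length $L$ of every such axis, and $\eps = 1$ on those of $A$. In $T$ the piece on the axis has length $n\tau$. Therefore $\varphi(1, u^n) \geq n\tau - O(1)$. Comparing with \eqref{eq upper} yields $\srl(u) \geq \tau/(3NL)$, which is the required bound.
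\end{proof}

\section{Products of two involutions}
\label{sec involutions}

Until the proof of the main theorems, we keep the assumptions on $W$, $w$ and $u = w^N$ from Section~\ref{sec positivity}. Let $Z$ be the centraliser of $u$ in $W$. By Proposition~\ref{prop rigid}, the central subgroup $\langle u \rangle$ has finite index in $Z$, say $m$.

\begin{Lem}
\label{lem torsion}
The elements of finite order in $Z$ form a subgroup $K$, which is the largest finite parabolic subgroup normalised by $w$. That is, $K = P_w^{\max}$.
\end{Lem}

\begin{proof}
The map $z \mapsto z^m$ is a homomorphism $Z \to \langle u \rangle$, namely the transfer \cite[Section~10.1]{Robinson}. Its kernel is $K$. So $K$ is normal in $Z$, and it is finite because it meets $\langle u \rangle$ trivially. In particular $w \in Z$ normalises $K$.

Let $P$ be any finite subgroup normalised by $u$. For $p \in P$ we have $[p,u] \in P \cap W_0 = \{1\}$, so $P \leq Z$, and hence $P \leq K$. Taking $P = \Pc(K)$ shows that $K$ is parabolic. The same inclusion shows that $K$ contains every finite parabolic subgroup normalised by $w$.
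\end{proof}

\begin{Thm}
\label{thm involutions}
The straight part $w_\infty$ is a product of two involutions if and only if $u$ is conjugate to $u^{-1}$ in $W$.
\end{Thm}

\begin{proof}
Since $w_\infty \in Kw$, we have $w_\infty \in Z$ and $w_\infty^N w^{-N} \in K \cap W_0 = \{1\}$. Thus $w_\infty^N = u$. If $w_\infty = ab$ with $a^2 = b^2 = 1$, then conjugation by $a$ inverts $w_\infty$, and so it inverts $u$.

Conversely, suppose that $xux^{-1} = u^{-1}$. Then $x$ normalises $Z$, and hence $K$. As $K$ centralises $u$, we may replace $x$ by the $K$-reduced element of $Kx$. Let $y$ be either $x$ or $w_\infty x$. In both cases $y$ is $K$-reduced and inverts $u$. So $y^2 \in Z$, and $y^{2m} \in \langle u \rangle$ is both centralised and inverted by $y$, which forces $y^{2m} = 1$. Hence $y^2$ is a $K$-reduced element of $K$, that is, $y^2 = 1$. Therefore $w_\infty = (w_\infty x) \cdot x$ is a product of two involutions.
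\end{proof}

\begin{Cor}
\label{cor irreducible}
If $w_\infty$ is a product of two involutions, then $\{\rl(w^n)\}_{n \geq 1}$ is bounded. Otherwise, $\srl(w) \geq \frac{1}{3(d+2)N^2}$.
\end{Cor}

\begin{proof}
In the first case, Theorem~\ref{thm involutions} provides $x \in W$ with $xux^{-1} = u^{-1}$. Then $u^{2j} = (u^j x u^{-j}) x^{-1}$ has reflection length at most $2\rl(x)$ for every $j$. Each power of $w$ can be written as $u^{2j} w^i$ with $0 \leq i < 2N$, so $\{\rl(w^n)\}_{n \geq 1}$ is bounded. In the second case, Theorems~\ref{thm involutions} and~\ref{thm positivity} give the bound on $\srl(w) = \srl(u)/N$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm main} and~\ref{thm gap}]
Now let $W$ and $w$ be arbitrary, and let $P_i$ and $w_i$ be as in Theorem~\ref{thm main}. By (R1),
\[ \rl_W(w^n) = \sum_{i=1}^k \rl_{P_i}(w_i^n). \]
The terms for which $P_i$ is finite or affine are bounded, by (R2). The parabolic closure of $w_i$ in $P_i$ is $P_i$, by minimality of $\Pc(w)$. Also, $P_i$ has rank at most $d$, and $P_i \cap W_0$ is a torsion-free normal subgroup of index at most $N$. So Corollary~\ref{cor irreducible} applies to each of the other terms.

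If (1) holds, then every term is bounded, and so is $\rl_W(w^n)$; in particular (2) fails. If (1) fails at the index $i$, then for all $n \geq 1$,
\[ n \rl_W(w) \geq \rl_W(w^n) \geq n \srl_{P_i}(w_i) \geq \frac{n}{3(d+2)N^2}. \]
This gives (2), together with the bound in Theorem~\ref{thm gap}.
\end{proof}

\begin{Rem}
The argument also recovers the comparison with stable commutator length in \cite{FLM}: if $W$ is of irreducible indefinite type and $\Pc(w) = W$, then $\scl(w)$ vanishes exactly when $\srl(w)$ does. Indeed, if $u$ is conjugate to $u^{-1}$, then every $u^{2j}$ is a commutator, and both quantities vanish. If not, then \eqref{eq defect} shows that $|\varphi(1,g)| \leq 12NLn$ whenever $g$ is a product of $n$ commutators. Since $\varphi(1,u^n)$ grows linearly, both quantities are positive.
\end{Rem}

\end{document}
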